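# Tilings of Hyperbolic Space by Platonic Solids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that exactly sixteen compact regular polyhedra occur in tilings of hyperbolic 3-space by regular polyhedra, and that exactly four of them occur in tilings that are not face-to-face.

## 1. Introduction

The cube is the only Platonic solid that fills Euclidean space by itself. In hyperbolic space $\mathbb H^3$, the dihedral angle of a regular polyhedron depends on its size, so each solid becomes a one-parameter family. In 1883, Schlegel found the four members of these families that tile face-to-face by congruent copies. They give the regular honeycombs $\{4,3,5\}$, $\{5,3,5\}$, $\{3,5,3\}$ and $\{5,3,4\}$ (see [3]).

When different solids may be mixed, Wythoff's construction gives three more tilings. One uses tetrahedra and icosahedra, one uses tetrahedra and octahedra, and one uses all three [6, Theorem 52]. These seven tilings involve eleven solids. As far as we know, it has not been determined which other solids can occur, even face-to-face, or whether their number is finite.

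More is known in other geometries. Conway, Jiao and Torquato [2] found Euclidean tilings by regular tetrahedra and octahedra that are not face-to-face, and Gabbrielli, Jiao and Torquato [4] studied the Euclidean tilings by two Platonic solids. On the 2-sphere, the tilings by regular polygons have been classified in both the edge-to-edge case [5] and the non-edge-to-edge case [1]. In the latter case the sizes of the tiles can vary continuously.

Here we determine all the solids that occur in $\mathbb H^3$. We assume no symmetry, we allow tiles of any sizes, and we do not require the tiles to meet face-to-face. There are four classes of tilings.

The first class consists of the **regular tilings** $\{4,3,5\}$, $\{5,3,5\}$ and $\{3,5,3\}$.

The second class consists of two **snub tilings**. In the first, four tetrahedra and an octahedron surround each edge, and the link of every vertex is a snub cube. In the second, icosahedra replace the octahedra and the link is a snub dodecahedron. Both are vertex-transitive. Neither has an orientation-reversing symmetry, so neither is Wythoffian. We know of no earlier description of them.

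The third class consists of the **rhombic tilings**. These are the face-to-face tilings in which every vertex link is a rhombicuboctahedron or the Johnson solid $J_{37}$, and those in which every vertex link is a rhombicosidodecahedron or one of $J_{72},\dots,J_{75}$. Two of the Wythoffian tilings belong here.

The fourth class consists of the **special tilings**. Put
$$\alpha_0=\arctan 2\approx63.435^\circ,\qquad \beta_0=180^\circ-\alpha_0 .$$
A tiling is special if each tile is one of four solids:

- the right-angled dodecahedron;
- the tetrahedron or the cube of dihedral angle $\alpha_0$;
- the icosahedron of dihedral angle $\beta_0$.

This class contains $\{5,3,4\}$, the third Wythoffian tiling, and a continuum of tilings that are not face-to-face. It also contains a tiling with exactly one cube.

**Theorem 1.1.** *Every tiling of $\mathbb H^3$ by compact regular polyhedra is one of the following:*

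1. *one of the three regular tilings above;*
2. *one of the two snub tilings;*
3. *a rhombic tiling;*
4. *a special tiling.*

*Up to congruence, exactly sixteen solids occur. Exactly four, those of the special tilings, occur in tilings that are not face-to-face.*

Each solid is determined by its type and its face angle, which the table gives to two decimals.

| Class | Solids | Face angle |
|---|---|---|
| regular | cube; dodecahedron | $63.43^\circ$ |
| regular | icosahedron | $41.81^\circ$ |
| snub | tetrahedron, octahedron | $43.69^\circ$ |
| snub | tetrahedron, icosahedron | $26.82^\circ$ |
| rhombic | tetrahedron, octahedron | $41.88^\circ$ |
| rhombic | tetrahedron, octahedron, icosahedron | $25.88^\circ$ |
| special | dodecahedron | $90^\circ$ |
| special | tetrahedron, cube, icosahedron | $36^\circ$ |

We do not distinguish a tiling from its mirror image, and we do not enumerate the individual tilings in the last two classes.

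Section 2 fixes terminology and records some trigonometry. In Section 3, we show that two tiles with supplementary dihedral angles can meet along an edge only if those angles are $90^\circ$, $\alpha_0$ or $\beta_0$. In Section 4, we deduce that a tiling containing any other dihedral angle is face-to-face, and we construct the snub tilings. Section 5 treats the three remaining angles, and Section 6 assembles the proof. The appendix contains a planar result that excludes a seventeenth solid.

## 2. Definitions and Basic Trigonometry

A **tiling** is a locally finite family of compact regular polyhedra that have disjoint interiors and cover $\mathbb H^3$. Write $\tau=(1+\sqrt5)/2$. For a solid of type $\{p,q\}$, the dihedral angle $\delta$, face angle $\varphi$ and edge length $\ell$ satisfy
$$\sin\tfrac\delta2\cos\tfrac\varphi2=\cos\tfrac\pi q,\qquad \sin\tfrac\varphi2\cosh\tfrac\ell2=\cos\tfrac\pi p. \tag{1}$$
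The angle $\delta$ lies strictly between its ideal and Euclidean values:

| tetrahedron | cube | dodecahedron | octahedron | icosahedron |
|---|---|---|---|---|
| $(60^\circ,\arccos\frac13)$ | $(60^\circ,90^\circ)$ | $(60^\circ,\beta_0)$ | $(90^\circ,\arccos(-\frac13))$ | $(108^\circ,138.19^\circ)$ |

The **link** of a point is the tiling of the sphere of directions induced by the tiles containing that point. A tile with a vertex there contributes a regular $q$-gon of angle $\delta$ and side $\varphi$. A tile with an edge through the point contributes a **lune** of angle $\delta$, and a tile with a face through it contributes a hemisphere.

The polygons arising in this way are the triangles of side less than $108^\circ$ and the squares and pentagons of side less than $60^\circ$. We call them **admissible**. Lunes and hemispheres are not counted as polygons. Solids have edges and vertices, while the tiles of a link have **sides** and **corners**. A tile **overhangs** a point that is interior to one of its sides.

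**Definition.** A solid, polygon or lune is **special** if its angle $\delta$ is $\alpha_0$, $90^\circ$ or $\beta_0$. Otherwise it is **ordinary**.

There are five special solids: the four of the introduction and the dodecahedron of dihedral angle $\alpha_0$. The special polygons are the triangle of side $90^\circ$ and the triangle and pentagon of side $36^\circ$.

**Definition.** Two tiles of a link are **partners**, and form a **pair**, if they are adjacent at a common corner and their angles sum to $180^\circ$. Two solids are partners along a segment if it lies in an edge of each, they are adjacent along it, and their dihedral angles sum to $180^\circ$.

All angles lie strictly between $60^\circ$ and $180^\circ$. Hence a straight angle that is filled by corners is filled by exactly one pair. The next lemma is read off from (1).

**Lemma 2.1.** *Let $60^\circ<\alpha<90^\circ$, $\beta=180^\circ-\alpha$ and $c=\cos\alpha$. The only admissible polygon of angle $\alpha$ is a triangle, whose side $a<90^\circ$ satisfies $\cos a=c/(1-c)$. The admissible polygons of angle $\beta$ are a triangle if $c<1/\sqrt5$, a square if $c<1/3$, and a pentagon if $c>\cos72^\circ$. Their sides satisfy*
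$$\cos b_3=\frac{-c}{1+c},\qquad \cos b_4=\frac{1-c}{1+c},\qquad \cos b_5=\frac{\tau^2}{1+c}-1 .$$
*Whenever they are defined, $b_5<b_4<a<b_3$. Also $b_5<36^\circ<a$ if $c<1/\sqrt5$, and $a<36^\circ<b_5$ if $c>1/\sqrt5$. So if $\alpha\ne\alpha_0$, none of these sides equals $a$ and exactly one exceeds $a$.*

We also need a lower bound, the **width** $w$, for the distance between disjoint edges of a face. For a triangle we put $w=\infty$. For a pentagon with $\varphi\ge90^\circ$ we put $w=\ell$. For a square or pentagon with $\varphi<90^\circ$ we take the distance between the lines of two disjoint edges, which is given by
$$\cosh w=\sin^2\varphi\cosh\ell-\cos^2\varphi=8k^2\cos^2\tfrac\varphi2-1,\qquad k=\cos\tfrac\pi p. \tag{2}$$

**Lemma 2.2.** *If $\varphi>30^\circ$, then $w>\ell/2$. If $\varphi\le30^\circ$, then $\cosh w>2.7$.*

*Proof.* Only the case (2) needs an argument, and there $2k^2\ge1$. For $30^\circ<\varphi<90^\circ$,
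$$\sin\tfrac\varphi2\cosh w\ \ge\ 2k^2\sin\tfrac{3\varphi}2\ >\ k=\sin\tfrac\varphi2\cosh\tfrac\ell2 .$$
For $\varphi\le30^\circ$, we have $\cosh w\ge4\cos^215^\circ-1>2.7$. ∎

Consider a hyperbolic triangle with base $t$ and base angles $\theta$ and $\varphi$. Let $f(t;\theta,\varphi)$ be the length of its other edge at the angle $\theta$, and put $f=\infty$ if there is no such triangle. Then $f$ increases with $\varphi$. The distance from the vertex of angle $\theta$ to the opposite line is $\operatorname{arsinh}(\sinh t\sin\varphi)$, so
$$f(t;\theta,\varphi)\ge t\sin\varphi. \tag{3}$$

**Lemma 2.3.** *Let $x$ lie on an edge of a face of angle $\varphi$, at distance at least $t$ from both ends of the edge. A ray from $x$ into the face, at an angle $\theta\le90^\circ$ to that edge, stays in the face for a length of at least $\min\{f(t;\theta,\varphi),w\}$.*

*Proof.* If the ray leaves through a disjoint edge, it has travelled at least $w$. Otherwise, draw lines at angle $\varphi$ through the two points of the edge at distance $t$ from $x$. Lines making equal corresponding angles do not cross, so the ray meets one of these two lines no later than it meets an adjacent edge. By symmetry, it first meets the one toward which it leans. ∎

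## 3. Ordinary tiles that are partners

The goal of this section is the following.

**Theorem 3.1.** *In a tiling of $\mathbb H^3$, no two ordinary tiles are partners.*

### 3.1. The link of an ordinary pair

A **kaleidoscope** is a link tiled by copies of two polygons, with supplementary angles and sides $x<y$, in the following way. Every maximal arc made of sides has length $x+y$. It is bordered on one side by a short and then a long side, and on the other by a long and then a short side.

A **pinwheel** is a link consisting of a $q$-gon $X$, its antipode $-X$, and $q$ lunes of the supplementary angle. If $x_1,\dots,x_q$ are the corners of $X$, the $i$th lune has corners $\pm x_i$ and covers the side $x_ix_{i+1}$.

Kaleidoscopes were found by Adams, Edgar, Hollander and Jacoby [1], and pinwheels are versions of their lunar tilings with undivided lunes. The next proof uses their technique of surrounding a tile of least side-length. For links consisting only of polygons, Lemmas 3.2 and 4.1 also follow from their classification together with [5].

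**Lemma 3.2.** *A link containing an ordinary pair with at least one polygon is a kaleidoscope or a pinwheel. In such a link, each corner of a polygon has exactly one partner, and each side of a polygon has a partner lying along it at exactly one of its two ends.*

*Proof.* Consider the tiles that belong to a pair with the two given angles. Call such a tile *minimal* if none of them with the same angle has a shorter side. By Lemma 2.1, the two minimal side-lengths are different. Call them $x<y$, where $y=180^\circ$ is possible.

Let $V$ be a minimal polygon, with a partner at the corner $u$ lying along the side $uu'$. Consecutive tiles along this side form pairs, so their angles alternate. They cannot end exactly at $u'$. A single tile would contradict Lemma 2.1, and several tiles would include one with the angle of $V$ and a shorter side. So the last of them overhangs $u'$, and $V$ has a partner at $u'$ along its next side. Continuing around $V$, we find:

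$(*)$ *Each side of $V$ has a partner at its initial corner and is overhung at its final corner.*

Let $X$ be minimal of side $x$, with partner $Y_i$ at its corner $x_i$. Each $Y_i$ has a longer side than $X$, so it overhangs $x_{i+1}$.

Suppose that all the $Y_i$ are lunes. Together with $X$, they cover everything except $-X$. The tile at a corner of $-X$ is a partner of one of the lunes, so it has the angle of $X$ and side at least $x$. It therefore equals $-X$, and the link is a pinwheel.

Now suppose that some $Y_{i+1}$ is a polygon. By Lemma 2.1, only one admissible polygon of its angle has side longer than $x$, so $Y_{i+1}$ is minimal. One of its sides is overhung at $x_{i+1}$ by $Y_i$. By $(*)$, this side has a partner $Z$ at its other end. No tile with the angle of $Y_{i+1}$ fits between $Z$ and $Y_i$, by minimality. Writing $|\cdot|$ for side-length, we get
$$y=|Z|+|Y_i|-x .$$
Since $|Z|\ge x$ and $|Y_i|\ge y$, both $Z$ and $Y_i$ are minimal.

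Repeating this argument around $X$ and around $Y_{i+1}$ shows that all their neighbors are minimal polygons with minimal partners. The pattern therefore spreads over the whole sphere, and the link is a kaleidoscope. The last assertion of the lemma is $(*)$. ∎

### 3.2. Pinwheel points

For the rest of this section, suppose that two ordinary tiles of dihedral angles $\alpha<\beta$ are partners. We use the notation of Lemma 2.1. Call a tile **paired** if its dihedral angle is $\alpha$ or $\beta$ and it has a partner along some segment. The paired tiles fall into at most six congruence classes.

**Lemma 3.3.** *The link at every vertex of a paired tile is a kaleidoscope or a pinwheel with angles $\alpha$ and $\beta$. In particular, such a vertex is not interior to a face of any tile.*

*Proof.* Let $P$ and $Q$ be partners. Follow their common edge until one of them has a vertex, and apply Lemma 3.2 there. If $P$ has no vertex there, it gives a lune of a pinwheel, and it has a new partner with which we continue. We thus reach a vertex of $P$ with a link of the required kind. There $P$ has a partner along each of its edges, and we repeat the argument. ∎

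A point $x$ whose link is a pinwheel with these angles is a **pinwheel point**. The two tiles with a vertex at $x$ are its **polar tiles**, and the others are its **side tiles**. We call $x$ an **$\alpha$-point** or a **$\beta$-point** according to the dihedral angle of the polar tiles. Let $t(x)$ be the least distance from $x$ to an end of one of the edges of side tiles that pass through $x$.

We use the following feature of a pinwheel. Leave $x$ in either direction along the edge of a side tile. We then run along an edge of a polar tile, which is a partner of that side tile. We also enter the interior of a face of another side tile, at an angle to its edge equal to the face angle of the polar tile.

For a face angle $b$, put $\hat b=\min\{b,180^\circ-b\}$. Then $b_5<b_4<60^\circ$ and $72^\circ<\hat b_3<b_3$.

**Lemma 3.4.** *If $c<1/3$, no $\beta$-point has an octahedron or a dodecahedron as a polar tile.*

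*Proof.* Let $b$ be the face angle of such a polar tile at $x$. We first check that $2a+\hat b>180^\circ$. For the dodecahedron, this holds because $a>60^\circ$ and $\hat b_3>72^\circ$. For the octahedron it says that $\cos b_4<-\cos2a$, which by Lemma 2.1 reduces to $c<1/3$.

So in a triangle with base angles $\hat b$ and $a$, the third angle is less than $a$. Hence $f(t;\hat b,a)>t$ for every $t>0$.

Walk from $x$ to a nearest end of an edge of a side tile, a distance $t=t(x)$. We enter a face of angle $a$ whose edge length is at least $2t$. By Lemmas 2.2 and 2.3, we are still in its interior on arrival. This contradicts Lemma 3.3. ∎

Let $s$ be the least edge length of a paired tile.

**Lemma 3.5.** *Every pinwheel point $x$ satisfies $t(x)\ge s$.*

*Proof.* Suppose that $t(x)<s$. Let $z$ be a vertex of a side tile $R$ realizing $t(x)$, and let $P$ be the polar tile that is the partner of $R$ along $xz$. The edge of $P$ is longer than $t(x)$. So $z$ is a pinwheel point with polar tile $R$ and side tile $P$. Put $t=t(z)$, and note that $t\le t(x)$.

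One of $x,z$ is an $\alpha$-point and the other is a $\beta$-point. From the $\alpha$-point, the segment $xz$ enters a face of a tile of dihedral angle $\beta$. Let this face have angle $b'$ and width $w'$. From the $\beta$-point, it enters a face of a tile of dihedral angle $\alpha$. This face has angle $a$, and we call its width $w$. Let $b$ be the face angle of the polar tiles at the $\beta$-point.

Along $xz$, the tiles $P$ and $R$ fill a straight angle. So no point of $xz$ is interior to both of the faces just described. By Lemma 2.3,
$$t(x)\ \ge\ \min\{f(t;a,b'),w'\}+\min\{f(t;\hat b,a),w\}. \tag{4}$$
We show that the right side is at least $(1+\varepsilon)t$, where $\varepsilon>0$ depends only on $\alpha$.

Both faces have edge length at least $2t$. By Lemma 2.2, we have $w'>t$, and also $w>t$ if $a>30^\circ$. If $a\le30^\circ$, the tiles of dihedral angle $\beta$ are icosahedra with $b'>36^\circ$. Then (1) gives $\cosh t<\tau<\cosh w$. These bounds are uniform, since there are only finitely many congruence classes. It remains to bound $f(t;a,b')+f(t;\hat b,a)$.

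**Case 1: $b'\ge\hat b$.** The sum is at least $f(t;a,\hat b)+f(t;\hat b,a)$. This is either infinite or the sum of the other two edges of a triangle with base $t$. Its ratio to $t$ exceeds $1$ for $0<t\le s$, and so does the limit of this ratio as $t\to0$. By continuity, the ratio is bounded away from $1$.

**Case 2: $b'<\hat b$.** The polar tiles at the $\beta$-point are then octahedra or dodecahedra. By Lemma 3.4, we have $c\ge1/3$. So they are dodecahedra, $c<1/\sqrt5$, and $b'=b_5$. By (3), the sum is at least $t(\sin a+\sin b_5)$. Now $a$ decreases and $b_5$ increases with $c$. Hence
$$\sin a+\sin b_5>\begin{cases}0.745+0.267&\text{for }1/3\le c\le0.4,\\ 0.587+0.492&\text{for }0.4\le c<1/\sqrt5.\end{cases}$$
Both bounds exceed $1.01$.

Thus $t(z)\le t(x)/(1+\varepsilon)$, while the distance from $x$ to $z$ is $t(x)$. Iterating gives infinitely many vertices of tiles in a bounded region, contrary to local finiteness. ∎

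### 3.3. The shortest tile

*Proof of Theorem 3.1.* Consider a paired tile with no pinwheel point in the interior of any of its edges. Each of its edges has a single partner along its whole length, and this partner lies against one of the two faces at that edge. By Lemma 3.2, the edges of a face $F$ alternate between those whose partner lies against $F$ and those whose partner does not. So $F$ has an even number of edges, and the tile is a cube.

By Lemma 3.5, this applies to every paired tile of edge length less than $2s$. In particular, $s$ is the edge length of the cube of dihedral angle $\alpha$.

We claim that there are no $\beta$-points. The side tiles at a $\beta$-point have dihedral angle $\alpha$ and edge length at least $2s$, so they are dodecahedra. By (1), the cube and the dodecahedron of dihedral angle $\alpha$ have
$$\cosh\ell=\frac1{1-2c}\qquad\text{and}\qquad\cosh\ell=\frac{\tau^2(1-c)}{1-2c}-1$$
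respectively. So we would have $\tau^2(1-c)(1-2c)\ge2$, which forces $c<0.3<\cos72^\circ$. The polar tiles would then be octahedra or dodecahedra, contrary to Lemma 3.4. This proves the claim.

It follows that every paired tile of dihedral angle $\alpha$ is a cube with the alternation just described. It also follows that the link at a vertex $x$ of a paired tile of dihedral angle $\beta$ is a kaleidoscope. Let its side-lengths be $a$ and $b$. The two long sides on one of its maximal arcs correspond to two overlapping coplanar faces with vertex $x$.

**Case 1: $a>b$.** These faces are squares $A'$ and $A$. Seen from $x$, they occupy the directions $[0,a]$ and $[b,a+b]$, and they are mirror images in the line of direction $(a+b)/2$.

The partner along the edge of $A$ in direction $b$ does not lie against $A$. So the partner along the next edge $e$ of $A$ does lie against $A$. The edge $e$ is seen from $x$ in the directions $[b,b+a/2]$, so it crosses the mirror line at an interior point. Near this point, $A'$ covers a part of $A$ adjacent to $e$. But that part is covered by the partner along $e$, which is not a cube. This is a contradiction.

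**Case 2: $a<b$.** The tiles of dihedral angle $\beta$ at $x$ are icosahedra or dodecahedra. By (1), an icosahedron with $b>a$ has shorter edges than the cube, contrary to the choice of $s$. So the two faces are congruent pentagons with obtuse angles, and an edge of one runs from $x$ into the interior of the other.

In such a pentagon, the edges not containing $x$ are at distance greater than $\ell$ from $x$, except at the two vertices adjacent to $x$. So this edge ends in the interior of a face, contrary to Lemma 3.3. ∎

## 4. Tilings that contain an ordinary tile

By Theorem 3.1, every pair in every link is special. We now show that this forces a tiling with an ordinary tile to be face-to-face.

**Lemma 4.1.** *If every pair in a link is special and the link contains an ordinary polygon, then it is an edge-to-edge tiling by ordinary polygons.*

*Proof.* Subdivide every hemisphere and every special lune into special polygons, as in the octahedron or the icosidodecahedron. Every pair now consists of special polygons of equal side. No ordinary tile belongs to a pair, so no tile overhangs a corner of an ordinary tile.

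Suppose that a lune remains. It is ordinary, so every tile touching its corner $N$ has a corner at $N$. Consider the tiles along one of its sides, starting from $N$. They are either a single lune, or two triangles of side $90^\circ$, or five polygons of side $36^\circ$ that are alternately triangles and pentagons.

In the first two cases, these tiles form a lune with corner $N$. In the third case, a gap of angle $\alpha_0$ or $\beta_0$ can only be filled by the special polygon of that angle. Filling the gaps above the five polygons in turn completes one of the two lunes of the icosidodecahedron, again with corner $N$. We can now repeat the argument on the far side of the new lune. Going around $N$, we cover the sphere without meeting an ordinary polygon, a contradiction.

So all tiles are polygons. Each side of an ordinary polygon is covered exactly, either by one polygon or by several special ones. In the latter case its length, being less than $108^\circ$, is $72^\circ$.

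Suppose that a special polygon is present. Choose a side of an ordinary polygon that touches a special polygon along an arc, and consider one of its ends. Around this point, the ordinary polygons occur in runs of equal side-length, and each run adjoins a special polygon. So each of them is a square of side $36^\circ$ or a triangle of side $72^\circ$. Their angles are $96.060^\circ$ and $76.345^\circ$. The remaining angles at the point are special.

We check that these angles cannot sum to $360^\circ$.

- Three angles sum to less than $350^\circ$.
- With four angles, of which $k$ equal $76.345^\circ$ and $j$ equal $96.060^\circ$, the number $13.655k-6.060j$ would be an integer multiple of $26.565$. This fails for $1\le k+j\le3$.
- With five angles, subtract $\alpha_0$ from each. Then $42.825$ would be a sum of terms from $12.910$, $26.565$, $32.625$, $53.130$, and it is not.

Six angles would sum to more than $360^\circ$. So there are no special polygons. Hence nothing was subdivided, there are no pairs, and the link is edge-to-edge. ∎

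**Lemma 4.2.** *A tiling that contains an ordinary tile is face-to-face, and all its tiles are ordinary.*

*Proof.* Let $F$ be a face of an ordinary tile, and let $v$ be a vertex of $F$. By Lemma 4.1, another ordinary tile has a face $F'$ with vertex $v$ and the same two edge directions there. If the edge lengths differed, a vertex of one tile would be interior to an edge of the other. The link at that point would contain an ordinary polygon and a lune, contrary to Lemma 4.1. So $F=F'$, and the conclusion spreads from tile to tile. ∎

We now use the classification of edge-to-edge spherical tilings, due to Johnson and Zalgaller and proved directly by Luk, Nedela and Purcell [5]. It says that an edge-to-edge tiling of the sphere by at least three regular polygons, each with at least three sides, corresponds to a Platonic or Archimedean solid, a prism, an antiprism, or one of the Johnson solids
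$$J_1,\dots,J_6,\ J_{11},\ J_{19},\ J_{27},\ J_{34},\ J_{37},\ J_{62},\ J_{63},\ J_{72},\dots,J_{83}.$$

In the situation of Lemma 4.2 all faces are congruent, so all vertex links have the same side-length. If the faces are squares or pentagons, the links consist of ordinary admissible triangles, so they are icosahedra. This gives $\{4,3,5\}$ and $\{5,3,5\}$.

If the faces are triangles, the links consist of triangles, squares and pentagons of side less than $60^\circ$. The icosidodecahedron and $J_{34}$ consist of special polygons. The other possibilities are:

- the dodecahedron, of side $41.81^\circ$, which gives $\{3,5,3\}$;
- the rhombicuboctahedron and $J_{37}$, of side $41.88^\circ$;
- the rhombicosidodecahedron and $J_{72},\dots,J_{75}$, of side $25.88^\circ$;
- the snub cube, of side $43.69^\circ$;
- the snub dodecahedron, of side $26.82^\circ$.

These five side-lengths are distinct, so links from different lines cannot be mixed. The second and third lines give the rhombic tilings. It remains to treat the last two.

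**Theorem 4.3.** *Up to congruence, there is exactly one tiling whose vertex links are snub cubes, and exactly one whose vertex links are snub dodecahedra. Both are vertex-transitive and have no orientation-reversing symmetry.*

*Proof.* Let $X$ be the octahedron or icosahedron, of type $\{3,q\}$, whose face angle is the side of the snub link. Let $T$ be the tetrahedron with the same face angle. Their dihedral angles satisfy $\delta_X+4\delta_T=360^\circ$.

**Existence.** Attach $T$ to a face of $X$. Let $u$ be the new vertex, let $v$ and $w$ be two vertices of that face, and let $o$ be the center of $X$. The tetrahedron $Z=ouvw$ has the following dihedral angles:

| $ou$ | $ov,\ ow$ | $uv,\ uw$ | $vw$ |
|---|---|---|---|
| $120^\circ$ | $180^\circ/q$ | $\delta_T/2$ | $\delta_X/2+\delta_T$ |

We pair its faces by three rotations.

- The rotation $\rho$ of order 3 about $ou$ takes $ouv$ to $ouw$.
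- The half-turn $\sigma$ about the line from $o$ to the midpoint of $vw$ takes $ovw$ to itself.
- The half-turn $\eta$ about the altitude from $v$ of the equilateral triangle $uvw$ takes that face to itself.

The edge cycle of $ou$ has angle $360^\circ/3$, and that of $ov,ow$ has angle $360^\circ/q$. The remaining cycle, written with orientations, is
$$vw\to vu\to wu\to uw\to uv\to wv\to vw .$$
Its angle is $\delta_X+4\delta_T=360^\circ$. Each cycle transformation preserves orientation and fixes its edge pointwise, so it is the rotation through the angle of its cycle.

By Poincaré's polyhedron theorem [7, §13.5], these conditions imply that $Z$ is a fundamental domain for the group generated by $\rho,\sigma,\eta$. The subgroup generated by $\rho$ and $\sigma$ is the rotation group of $X$. Its images of $Z$ make up $X$ with a copy of $T$ attached to every face. So copies of $X$ and $T$ tile $\mathbb H^3$. The vertices $u,v,w$ are equivalent, so this tiling is vertex-transitive. Its links are snub by the list above.

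**Uniqueness.** At a vertex of a snub link we see, in order, a $q$-gon and four triangles. Each triangle of the link shares a side with at most one $q$-gon, and exactly one of the two middle triangles at a vertex does so. Given the five polygons at that vertex, this choice of middle triangle determines the link and its handedness.

Any two faces of a tetrahedron share a vertex. So in a tiling with snub links, each tetrahedron has at most one face on a copy of $X$. Call such a face its *base*.

Let an edge $vw$ be surrounded by $X,T_1,T_2,T_3,T_4$. By the link at $v$, exactly one of $T_2,T_3$ has a base containing $v$. This base does not contain $w$, because the faces of $T_2$ and $T_3$ through $vw$ lie on tetrahedra. The same holds with $v$ and $w$ exchanged. So one of $T_2,T_3$ has a base containing $v$, and the other has a base containing $w$.

The half-turn about the line from the center of $X$ to the midpoint of $vw$ exchanges $v$ with $w$ and $T_2$ with $T_3$. It therefore carries the link at $v$ to the link at $w$. So the tiles at one vertex determine the whole tiling, and all links have the same handedness. ∎

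## 5. Special tiles

Alternate vertices of $\{4,3,5\}$ span a tetrahedron in each cube, and the remaining space falls into icosahedra. This is the Wythoffian tiling $\mathcal A$ by special tetrahedra and icosahedra. All its vertex links are icosidodecahedra.

Every side of an icosidodecahedron lies on a great circle made of sides. So the plane of any face of $\mathcal A$ is a union of faces, with ten triangles at each vertex. It follows that any intersection of half-spaces bounded by such planes is a union of tiles. The same is true of $\{5,3,4\}$.

We can therefore take two half-spaces from these tilings and glue them by an arbitrary isometry of their boundaries. This puts three of the five special solids into tilings that are not face-to-face. We now decide the other two.

**Theorem 5.1.** *There is a tiling by special tetrahedra, special icosahedra and exactly one special cube.*

*Proof.* Index the three axes of the cube modulo 3. The two face planes perpendicular to an axis cut $\mathbb H^3$ into three layers, labeled $-,0,+$. So each point off these planes receives three labels.

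The points labeled $(0,0,0)$ form the cube. The points with no zero label form eight trihedral cones, each vertically opposite a corner of the cube. For any other point there is exactly one $i$ such that the $i$th label is nonzero and the $(i+1)$st is zero. Grouping these points by $i$ and by the $i$th label gives six *slabs*.

A slab is bounded by the plane of a face $F$ of the cube and by two other planes. These meet the first plane at dihedral angle $\beta_0$, along the lines of two opposite edges of $F$. By (2), the distance $w$ between those lines satisfies
$$\cosh w=4\cos^218^\circ-1=\tau^2 .$$
These data determine the slab up to congruence. It suffices to find the cone and the slab as unions of tiles of $\mathcal A$.

The cone is bounded by the three face planes at a vertex of a special tetrahedron.

For the slab, take a face $G$ of an icosahedron $Q$ of $\mathcal A$, a vertex $u$ of $G$, and the edge $e$ of $G$ opposite $u$. The altitude of $G$ from $u$ has length $h$, where
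$$\cosh h=\frac{\cos36^\circ}{\sin18^\circ}=\tau^2 .$$
On the side of the plane of $G$ that contains $Q$, the ten triangles at $u$ are alternately faces of icosahedra and of tetrahedra. So the second triangle from $G$ is a face of an icosahedron $Q'$. Its far edge $e'$ at $u$ makes an angle $18^\circ+72^\circ=90^\circ$ with the altitude. Hence the lines of $e$ and $e'$ are at distance $h=w$.

The plane of $G$, the other face plane of $Q$ at $e$, and the other face plane of $Q'$ at $e'$ now bound a copy of the slab. ∎

**Theorem 5.2.** *The dodecahedron of dihedral angle $\alpha_0$ occurs in no tiling.*

*Proof.* Suppose that it occurs as a tile $P$. By Lemma 4.2, all tiles are special.

Let $F$ be a face of $P$, and consider the faces of other tiles that overlap $F$. Two of them that share a segment inside $F$ belong to partners. So either all of them are right-angled pentagons, or all have angle $36^\circ$. In the second case, color the faces of icosahedra white and the others black. Adjacent faces then have different colors.

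At a generic point of an edge of $P$, the angles $\alpha_0$, $\beta_0$, $90^\circ$ and $180^\circ$ of the surrounding tiles sum to $360^\circ$. So $\alpha_0$ and $\beta_0$ occur equally often. Hence either $P$ is adjacent there to an icosahedron, or the cyclic order is $(\alpha_0,90^\circ,\beta_0,90^\circ)$.

Apply this at points tending to the midpoint of the edge. In the first case, give one unit to a face of $P$ against which an icosahedron lies. In the second case, give half a unit to each of the two faces at the edge. We distribute 30 units in all.

By Theorem A.1, a face covered by polygons of angle $36^\circ$ receives at most two units.

Now let $F$ be covered by right-angled pentagons. Their edge length equals the inradius of $F$, since both have hyperbolic cosine $\tau$. So a right-angled pentagon that lies against $F$ along an edge, through the midpoint of that edge, contains the center of $F$. Different edges of $F$ require different pentagons. Indeed, two edge lines of $F$ meet at $36^\circ$ or are farther apart than the width of a right-angled pentagon. At most four such pentagons can share a point, so again $F$ receives at most two units.

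The twelve faces thus receive at most 24 units, a contradiction. ∎

## 6. Conclusion

We assemble the proof of Theorem 1.1. Suppose first that a tiling contains an ordinary tile. By Theorem 3.1 and Lemmas 4.1 and 4.2, it is face-to-face. The list of vertex links in Section 4 shows that it is regular, rhombic, or has snub links, and Theorem 4.3 shows that there are exactly two tilings with snub links.

Suppose instead that all tiles are special. Theorem 5.2 leaves only the four solids of the introduction, so the tiling is a special tiling.

All sixteen solids occur. Three occur in the regular tilings and four in the snub tilings. Five occur in the two Wythoffian tilings that contain octahedra, which are rhombic since they have reflection symmetries. The remaining four occur in the tilings of Section 5 that are not face-to-face. ∎

## Appendix A. Covering a pentagon

Let $F$ be a regular hyperbolic pentagon of angle $36^\circ$. Suppose that $F$ is covered by finitely many non-overlapping regular triangles, squares and pentagons of angle $36^\circ$, each of which overlaps $F$. Suppose that these polygons are colored black and white, that the white ones are triangles, and that polygons sharing a segment inside $F$ have different colors.

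Call an edge $e$ of $F$ **closed** if some white triangle has an edge, its *base*, that lies on the line of $e$ and contains the midpoint of $e$.

**Theorem A.1.** *At most two edges of $F$ are closed.*

We call a regular triangle of angle $36^\circ$ *standard*. Its area is $72^\circ$, and its edge length $L\approx2.123$ and altitude $h\approx1.617$ satisfy $\cosh L=\tau^3$ and $\cosh h=\tau^2$. The edges of $F$ have length $2h$.

The covering polygons have edge length at least $L$ and, by (2), width at least $h$. So each of them contains the standard triangle erected inward on any length-$L$ part of one of its edges.

Define $d\approx1.384$ by
$$\cosh d=\sin^236^\circ\cosh L+\cos^236^\circ\approx2.118 .$$
Two lines that make alternate angles of $36^\circ$ with a segment of length at least $L$ are at distance at least $d$. The law of cosines shows that $d$ is also the distance between the midpoints of adjacent edges of $F$.

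Let $\sigma$ be a directed segment of length less than $h$ that runs through the interior of $F$ and misses all vertices. If $\sigma$ crosses a covering polygon from one edge to another, these two edges meet at a vertex, which we call the **tip**. Let $A$ be the area of the triangle that $\sigma$ cuts off at the tip. From the first edge to the second, the counterclockwise angle from $\sigma$ to the edge changes by
$$+(36^\circ+A)\ \text{ if the tip is on the left},\qquad -(36^\circ+A)\ \text{ if the tip is on the right}. \tag{5}$$

**Lemma A.2.** *Suppose that $\sigma$ crosses, in order, a polygon $K$ with a right tip, one or more polygons with left tips, and a polygon $K'$ with a right tip. Then $\sigma$ meets two lines at distance at least $d$, one of which contains an edge crossed by $\sigma$.*

*Proof.* Let $\lambda$ be the line of the edge by which $\sigma$ leaves $K$, and let $\lambda'$ be the line of the edge by which it enters $K'$.

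We claim that they meet at a point $w$ on the left, at an angle of at least $36^\circ$. This is clear if there is one polygon between $K$ and $K'$. In general, take three lines crossed in order, such that consecutive ones meet on the left. One of the outer lines enters the triangle formed by $\sigma$ and the other two. So the outer lines meet on the left, and by the exterior angle inequality they meet at a larger angle. The claim follows by induction.

The edges of $K$ and $K'$ on $\lambda$ and $\lambda'$ cannot both contain $w$ in their interiors, since $K$ and $K'$ would then overlap. By symmetry, assume that the edge of $K$ does not. The tip of $K$ is then at distance at least $L$ from $w$.

Let $\mu$ be the line through $w$ obtained by turning $\lambda$ through $36^\circ$ toward $\lambda'$. Then $\sigma$ meets $\mu$. This line and the edge by which $\sigma$ enters $K$ make alternate angles of $36^\circ$ with $\lambda$, at points at least $L$ apart. ∎

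**Lemma A.3.** *If two adjacent edges of $F$ are closed, they are closed by the same triangle, namely the standard triangle at their common vertex.*

*Proof.* Let $e$ and $e'$ meet at $v$, let $m$ and $m'$ be their midpoints, and let $G$ and $G'$ be triangles closing them. Measure signed distance from $v$ along each edge. Let the bases of $G$ and $G'$ begin at $x\le h$ and $x'\le h$.

If $x=0$, then $G$ is the standard triangle at $v$. It overlaps $G'$, so $G=G'$. The same holds if $x'=0$. By symmetry, two cases remain.

**Case 1: $x<0$.** Let $q$ be the far end of the base of $G$, so that $h\le|vq|<L$. The edge of $G$ from $q$ meets $e'$ at a point $y$. The triangle $vqy$ lies in $G$ and has base angles $36^\circ$. Its angle $\gamma$ at $y$ and its edge $vy$ satisfy
$$\tanh|vy|=\frac{\tanh(|vq|/2)}{\cos36^\circ},\qquad \cot\frac\gamma2=\cosh|vy|\,\tan36^\circ .$$
Since $G'$ does not overlap this triangle, we have $1.177\le|vy|\le x'\le h$. It follows that $55^\circ<\gamma<76^\circ$.

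The part of $e'$ from $y$ to the base of $G'$ has length at most $0.44$. Push it slightly into $F$ to obtain a segment $\sigma$ from $G$ to $G'$. By the coloring, $\sigma$ crosses an odd number of polygons between them.

The edges at its two ends meet $e'$ at angles $180^\circ-\gamma$ and $36^\circ$. The difference $144^\circ-\gamma$ lies between $68^\circ$ and $89^\circ$. It is therefore at least $19^\circ$ away from every odd multiple of $36^\circ$.

On the other hand, a triangle with an edge $t$ opposite an angle of $36^\circ$ has area at most $t^2/(4\tan18^\circ)$. This holds because the Euclidean triangle with the same edge lengths has no smaller area and no smaller angles. So the areas in (5) total at most about $0.44^2/(4\tan18^\circ)$ radians, which is less than $9^\circ$. This contradicts (5).

**Case 2: $x,x'>0$.** Let $\sigma$ join points of $e$ and $e'$ slightly farther from $v$ than $m$ and $m'$, and arrange that $v$ is on its right.

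The segment $\sigma$ lies in the standard triangle at $v$. The line of the far edge of $G$ misses that triangle, since $x>0$. So $\sigma$ leaves $G$ through its near edge, and $G$ has a right tip. The same holds for $G'$. At least one polygon lies between them.

If all the tips were on the right, then by (5) the angle would decrease by more than $108^\circ$ from $e$ to $e'$. In fact it decreases by $36^\circ$ plus the area that $\sigma$ cuts off at $v$, and this area is less than $72^\circ$. So there is a left tip, and Lemma A.2 applies.

Let $\sigma$ tend to $mm'$, which has length $d$. Along a subsequence, the two lines of Lemma A.2 stay fixed, so $mm'$ is their common perpendicular. Hence an edge crossed by $\sigma$ passes through $m$ or $m'$ at right angles to $mm'$.

Such an edge is reached from the base of $G$ or $G'$ by turning through corners of covering polygons. It therefore makes a multiple of $36^\circ$ with $e$ or $e'$. But $mm'$ meets $e$ and $e'$ at about $49.6^\circ$, a contradiction. ∎

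**Lemma A.4.** *If the standard triangle $G$ at a vertex $v$ of $F$ is a white covering triangle, then the edge $e$ opposite $v$ is not closed.*

*Proof.* Suppose that $G'$ closes $e$, and let $m$ be the midpoint of $e$. Let $g$ be the edge of $G$ opposite $v$, and let $n$ be its midpoint.

The circumradius of $F$ is $L$ and its inradius is $L/2$. So $|nm|=3L/2-h\approx1.567$, which is less than $h$. Put
$$C=\cosh|nm|\approx2.500,\qquad S=\sinh|nm|\approx2.292 .$$

If no vertex of a covering polygon is interior to $g$, a single polygon lies along $g$ opposite $G$. It contains the mirror image of $G$, and so it has $m$ in its interior. This is impossible.

So some vertex $w$ is interior to $g$. Let $z=|nw|$, so that $z<L/2$. Five polygons have a vertex at $w$, and they contain five standard triangles at $w$. The union $U$ of these triangles contains the half-disc of radius $h$ about $w$ on the side of $g$ facing $m$.

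The triangle $G'$ is not one of the five polygons. If it were, it would be the second or the fourth, and its altitude would meet $g$ at $54^\circ$. This would give $C=\cosh h\sin54^\circ\approx2.118$. So $G'$ misses the interior of $U$.

Use the hyperboloid model, with $m=(1,0,0)$, with $e$ along the first spatial axis, and with $n=(C,0,S)$. By symmetry, we may take
$$w=(C\cosh z,\ \sinh z,\ S\cosh z).$$
The segment $\zeta$ from $m$ to the apex of $G'$ has length at least $h$ and direction $\theta\in[36^\circ,144^\circ]$. We show that it meets the interior of $U$.

The hyperbolic cosine of the distance from $w$ to the point of $\zeta$ at distance $t$ from $m$ is
$$D=C\cosh z\cosh t-\sinh t\,(\sinh z\cos\theta+S\cosh z\sin\theta).$$
If $t<|nm|$ and $D<\tau^2\approx2.618$, this point lies in the open half-disc.

**Case 1: $\theta\le90^\circ$.** Take $t=L/2$. Then $D$ is largest at $\theta=36^\circ$, so
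$$D\le2.333\cosh z-1.029\sinh z<2.47 .$$
The last inequality holds at $z=0$ and $z=L/2$, and between them by convexity.

**Case 2: $\theta\ge90^\circ$ and $z\le0.45$.** Take $t=0.5$. Then $D$ is largest at $\theta=144^\circ$, so
$$D\le2.118\cosh z+0.422\sinh z<2.54 .$$

**Case 3: $\theta\ge90^\circ$ and $z\ge0.45$.** Let $V=(V_0,V_1,V_2)$ be the point at distance $L$ from $w$, at an angle of $36^\circ$ from $wn$ on the side of $m$. The open segment $wV$ separates two of the five triangles, so it is interior to $U$. To three decimals,
$$\begin{aligned}V_0&=10.591\cosh z-8.326\sinh z-5.544,\\ V_1&=4.236\sinh z-3.330\cosh z,\\ V_1\sin36^\circ+V_2\cos36^\circ&=5.896\cosh z-3.684\sinh z-4.894 .\end{aligned}$$

The second expression vanishes exactly at $z=L/2$ and is negative before that. The first and third are convex in $z$. At $z=0.45$ and $z=L/2$, the first takes the values $2.26$ and $1.00$, and the third takes the values $-0.105$ and $-0.040$.

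So $|mV|<h$, and $V$ lies on the opposite side of the line $mn$ from $w$, strictly beyond the ray from $m$ in direction $144^\circ$. Let $r$ be the point where $wV$ crosses the line $mn$.

If $m$ lies on the segment $nr$, then $m$ itself is interior to $U$. Otherwise $r$ lies between $m$ and $n$. The segment $rV$ then crosses every ray from $m$ with direction in $[90^\circ,144^\circ]$, at a distance less than $h$ from $m$. So $\zeta$ meets the open segment $wV$.

In every case $G'$ meets the interior of $U$, a contradiction. ∎

*Proof of Theorem A.1.* Suppose that three edges are closed. Two of them are adjacent, so by Lemma A.3 they are closed by the standard triangle at their common vertex. The third edge cannot be adjacent to either of them, since by Lemma A.3 the same triangle would then also be the standard triangle at a second vertex of $F$. So the third edge is opposite the common vertex, contrary to Lemma A.4. ∎
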